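\documentclass[10pt]{article}
\usepackage[hmargin=25mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}

\title{Rational and modular cohomological dimension of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a torsion-free hyperbolic group whose cohomological dimension is three over $\Q$ and two over every field of positive characteristic. Thus the inequality $\cd_\Q G\le \cd_{\F_p}G$ fails for groups with a finite classifying space, and it can fail at all primes at once. We then determine how the cohomological dimension of such a group can vary with the characteristic. Up to an additive constant, a bounded function of the characteristic occurs exactly when its sublevel sets are recursively enumerable and its value at almost every prime is at most its value at zero. All such functions with values in $\{2,3\}$ are realized, with no additive constant, by hyperbolic groups.
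\end{abstract}

\tableofcontents

\section{Introduction}

A group $G$ has a cohomological dimension $\cd_kG$ over every field $k$. Suppose that $G$ is of type $F$, i.e.\ that it has a finite classifying space. The universal coefficient theorem then gives
$$\dim H^n(G;\Q)\le \dim H^n(G;\F_p),$$
with equality for almost all primes $p$. One may ask whether cohomological dimension follows the same pattern:
\begin{equation}\label{Question}
\cd_\Q G\le \cd_{\F_p}G\ \text{ for all } p,\qquad\qquad \cd_\Q G=\cd_{\F_p}G\ \text{ for almost all } p.
\end{equation}
Both statements hold for torsion-free subgroups of finite index in finitely generated Coxeter groups \cite{Dr:VCD}, which are the standard source of groups whose dimension depends on the field. For a torsion-free hyperbolic group, the formula $\dim_k\partial G=\cd_kG-1$ of \cite{BM} turns \eqref{Question} into a question about the dimension theory of the Gromov boundary.

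Clearing denominators in a chain homotopy shows that $\cd_{\F_p}G\le\cd_\Q G$ for almost all $p$. The obstacle to the opposite inequality is that dimension is detected by $H^*(G;\Z G)$, whose top nonzero term is finitely generated over $\Z G$ but usually not over $\Z$. Nothing formal prevents this group from being divisible, in which case it disappears modulo every prime. We show that this does happen, by transporting a divisible module from ring theory into the top cohomology of an aspherical complex.

There are two main results. One is a counterexample to \eqref{Question} at all primes simultaneously. The other describes every way in which the dimension of a group of type $F$ can vary with the characteristic.

The closest earlier work is as follows. Bestvina and Mess \cite{BM} gave a group of type $F$ with $\cd_\Q=2$ and $\cd_\Z=3$, and Dranishnikov \cite{Dr:B} constructed hyperbolic Coxeter groups whose boundaries are Pontryagin surfaces. In these examples the dimension goes up at a prime. Dicks and Leary \cite{DL} studied the dependence on the coefficient ring systematically, and used infinitely generated Coxeter groups to exhibit further phenomena among groups which are not of type $F$. On the topological side, Dranishnikov \cite{Dr:M} found Markov compacta, a class of spaces modelled on boundaries of hyperbolic groups, whose rational dimension exceeds their dimension modulo a given prime. As far as we know, no group of type $F$ violating either statement in \eqref{Question} was previously known.

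Here are the precise statements. The first is proved below as Theorem \ref{MainThm}.

\begin{theorem}[Dimension can drop at every prime]\label{IntroMain}
There is a torsion-free hyperbolic group $G$ with a finite $3$-dimensional classifying space such that
$$\cd_\Q G=3,\qquad\qquad \cd_{\F_p}G=2\quad\text{for every prime } p.$$
\end{theorem}

These values are the smallest possible, since a torsion-free group of dimension at most one over some field is free \cite{Du}. Homological and cohomological dimension agree for groups of type $F$, so the theorem also disproves the inequality $\hd_\Q\le\hd_{\F_p}$. It has the following consequences.

\begin{corollary}
Let $G$ be as in Theorem \ref{IntroMain}.
\begin{enumerate}
\item For every $m\ge 1$, the group $G^m$ is of type $F$ and has $\cd_\Z=\cd_\Q=3m$, whereas its dimension over every field of positive characteristic is $2m$.
\item The boundary of $G$ satisfies $\dim_\Q\partial G=2$ and $\dim_{\F_p}\partial G=1$ for all $p$, and $\check H^2(\partial G;\Z)$ is a nonzero divisible group.
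\end{enumerate}
\end{corollary}
\begin{proof}
Dimension over a field is additive under products (Lemma \ref{Basic}), and $G^m$ has a classifying space of dimension $3m$. This gives (1). Since $G$ has a finite $3$-dimensional classifying space, $H^3(G;kG)=H^3(G;\Z G)\otimes k$ for every field $k$. Hence $H^3(G;\Z G)$ is nonzero and divisible, and (2) follows from Theorem \ref{BMThm}.
\end{proof}

Let $\PP$ be the set of characteristics, consisting of the primes and $0$, and write $\cd_\ell$ for dimension over a field of characteristic $\ell\in\PP$. Call a subset $S\subset\PP$ \emph{admissible} if either $0\notin S$ and $S$ is recursively enumerable, or $0\in S$ and $S$ is cofinite. The next statement combines Theorems \ref{ThmSets} and \ref{ThmFunctions}.

\begin{theorem}[Classification of dimension functions]\label{IntroClass}
Let $\delta:\PP\to\Z$ be a bounded function. The following are equivalent.
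\begin{enumerate}
\item There are a group $G$ of type $F$ and an integer $c$ with $\cd_\ell G=\delta(\ell)+c$ for all $\ell\in\PP$.
\item For every $n$, the set $\{\ell\in\PP\mid\delta(\ell)\le n\}$ is admissible.
\end{enumerate}
If these hold and $\delta$ takes values in $\{2,3\}$, then one can take $c=0$ and $G$ hyperbolic.
\end{theorem}

Since there are recursively enumerable sets of primes which are not recursive, we obtain the following.

\begin{corollary}
There is a torsion-free hyperbolic group $G$ for which the function $p\mapsto\cd_{\F_p}G$ is not computable. In particular, this function need not be eventually constant.
\end{corollary}

Both theorems rest on one construction, Theorem \ref{Realization}. Its input is a nonzero finitely presented module $U$ over a hyperbolic group $\pi$ of geometric dimension at most two. Its output is a hyperbolic group whose dimension over $k$ is three if $U\otimes k\neq0$ and two otherwise. The construction is a form of the reflection group trick of Davis \cite{Da:G,Da:Book}, applied to a pair of complexes rather than to a manifold with boundary. Hyperbolicity comes from the no-square condition of Gromov and Moussong \cite{Gr,Mo}. The modules come from finitely presented rings, by way of the theorems of Higman \cite{Hi} and Rips \cite{Ri}.

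Two questions are left open. The first concerns the constant $c$ in Theorem \ref{IntroClass}. Our examples all satisfy $\cd_\Q G\le\frac32\cd_{\F_p}G$, and we do not know whether $\cd_\Q G$ is bounded by any function of $\cd_{\F_p}G$. The second is whether $\cd_\Q G-\cd_{\F_p}G$ can exceed one for a hyperbolic group; the larger gaps above come from direct products.

The mechanism can already be seen in two small examples.

\begin{example}[Moore spaces]
Take $\pi$ trivial and $U=\Z/N$ with $N>1$. The construction gives a subgroup of finite index in the right-angled Coxeter group whose nerve is a Moore space $S^1\cup_Ne^2$. Its dimension is three in characteristics dividing $N$ and two in all others. These are the examples of \cite{BM,Dr:B}.
\end{example}

\begin{example}[Mapping telescopes]
Take $\pi=\langle x\rangle\cong\Z$ and $U=\Z[x^{\pm1}]/(x-N)\cong\Z[1/N]$. Let $Y$ be the presentation complex of $\langle x,y\mid xyx^{-1}y^{-N}\rangle$, suitably triangulated. Let $L$ be its infinite cyclic cover, which is the two-sided mapping telescope of the degree $N$ map of the circle. Then $H^2_c(L;\Z)\cong\Z[1/N]$. The construction gives a subgroup of finite index in $W_L\rtimes\Z$, where $W_L$ is the infinitely generated right-angled Coxeter group with nerve $L$. Its dimension is two in characteristics dividing $N$ and three in all others, including zero.
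\end{example}

\subsection{Conventions and notation}

The letter $k$ denotes a field unless stated otherwise, and $\cd_kG$ is the projective dimension of $k$ over $kG$. Rings are associative and unital, and unadorned tensor products are taken over $\Z$. We write $[a,b]=aba^{-1}b^{-1}$. For a locally finite CW pair, $C^*_c$ denotes finitely supported cellular cochains and $H^*_c$ their cohomology.

A simplicial complex is \emph{flag} if every finite set of pairwise adjacent vertices spans a simplex. It is \emph{flag-no-square} if, in addition, every embedded edge cycle of length four has a diagonal.

\section{Background}

This section collects the published results that we use, and proves the easy direction of Theorem \ref{IntroClass}.

\subsection{Cohomological dimension over a field}

\begin{lemma}\label{Basic}
Let $G$ and $G'$ be groups of type $F$.
\begin{enumerate}
\item If $E$ is the universal cover of a finite classifying space for $G$, then $H^*(G;kG)\cong H^*_c(E;k)$ for every commutative ring $k$.
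\item For a field $k$, we have $\cd_kG=\max\{n\mid H^n(G;kG)\ne0\}$.
\item The number $\cd_kG$ depends only on $\chr k$, and $\cd_k(G\times G')=\cd_kG+\cd_kG'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are \cite[VIII.7.5 and VIII.6.7]{Br}; the proofs given there over $\Z$ apply over $k$. Part (3) follows from them by extension of scalars and the K\"unneth formula for $H^*_c$.
\end{proof}

\begin{thm}[Dunwoody \cite{Du}]\label{Dunwoody}
A torsion-free group $G$ with $\cd_kG\le1$ for some field $k$ is free.
\end{thm}

\begin{prop}\label{Necessary}
If $G$ is of type $F$, then $S=\{\ell\in\PP\mid\cd_\ell G\le n\}$ is admissible for every integer $n$.
\end{prop}
\begin{proof}
The empty set is admissible, so assume $n\ge0$. Let $C_\bullet$ be a resolution of $\Z$ by finitely generated free $\Z G$-modules, and let $\partial:C_{n+1}\to C_n$ be the differential. Then $C_\bullet\otimes k$ is a free resolution of $k$ over $kG$. Therefore $\cd_kG\le n$ if and only if the cokernel of $\partial\otimes k$ is projective, i.e.\ the image of $\partial\otimes k$ is a direct summand. This holds if and only if there is a $kG$-linear map $h:C_n\otimes k\to C_{n+1}\otimes k$ with
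\begin{equation}\label{Split}
\partial h\partial=\partial.
\end{equation}
Indeed, given $h$, the map $\partial h$ is a projection onto the image. Conversely, a projection onto the image lifts along $\partial$ because $C_n\otimes k$ is free.

A solution of \eqref{Split} over $\Q$ is a finite matrix over $\Q G$. It is defined over $\Z[1/N]$ for some $N$, and so it reduces to a solution over $\F_p$ for all $p\nmid N$. Thus $S$ is cofinite if it contains $0$.

Since $G$ is finitely presented, the words representing its identity can be enumerated. Hence so can the pairs $(p,h)$, with $h$ a matrix of integer combinations of words, for which \eqref{Split} holds over $\F_pG$. Thus the primes in $S$ form a recursively enumerable set.
\end{proof}

\subsection{Right-angled Coxeter groups and the basic construction}\label{CoxeterSection}

Let $L$ be a flag complex with vertex set $V$, possibly infinite. Its right-angled Coxeter group is
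\begin{equation}\label{CoxPres}
W=\big\langle\, V\ \big|\ s^2\ \ (s\in V),\quad [s,s']\ \ (s,s'\text{ adjacent in }L)\,\big\rangle .
\end{equation}
For $T\subset V$, the subgroup $W_T$ generated by $T$ is the Coxeter group of the full subcomplex on $T$, and it is a retract of $W$. In particular $W_T\cap W_{T'}=W_{T\cap T'}$. The group $W_T$ is finite exactly when $T$ is empty or spans a simplex, and then $W_T\cong(\Z/2)^T$. We write $\varepsilon:W\to\{\pm1\}$ for the homomorphism sending each generator to $-1$.

\begin{defn}
Let $K$ be a CW complex with a family of subcomplexes $(K_s)_{s\in V}$, called \emph{mirrors}. For $x\in K$ put $T(x)=\{s\mid x\in K_s\}$. The \emph{basic construction} is the space
$$\UU(W,K)=(W\times K)/\!\sim,\qquad\qquad (w,x)\sim(w',x)\iff w^{-1}w'\in W_{T(x)}.$$
The set $T(x)$ is constant on each open cell $c$ of $K$, and we denote it by $T(c)$. The space $\UU(W,K)$ is a CW complex with one cell $[w,c]$ for each cell $c$ of $K$ and each coset $wW_{T(c)}$.
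\end{defn}

\begin{thm}[Davis]\label{DavisThm}
Suppose that $K$ is contractible. Suppose also that for each nonempty $T\subset V$, the intersection $\bigcap_{s\in T}K_s$ is contractible if $T$ spans a simplex of $L$, and empty otherwise. Then $\UU(W,K)$ is contractible.
\end{thm}
\begin{proof}
For finite $V$ this is the contractibility criterion of \cite[Section 10]{Da:G}; see also \cite[Sections 8.2 and 9.1]{Da:Book}. In general, $\UU(W,K)$ is the directed union of the subcomplexes $\UU(W_{V'},K)$, where $V'\subset V$ is finite and only the mirrors indexed by $V'$ are used. Each of these is contractible by the finite case.
\end{proof}

The Cayley graph of $(W,V)$ is the $1$-skeleton of a CAT(0) cube complex, the Davis complex \cite{Gr,Da:Book}. We call its hyperplanes \emph{walls}. Each wall divides $W$ into two sides, and all edges crossing it carry the same label in $V$. We use the following standard facts \cite{Sa,Ch}.
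\begin{itemize}
\item[(W1)] An edge path is geodesic if and only if it crosses no wall twice. The distance between two vertices is the number of walls separating them.
\item[(W2)] If each side of one wall meets each side of another, then the two walls pass through a common square. Their labels are then adjacent in $L$.
\item[(W3)] Any three vertices have a \emph{median}: a vertex which, for every wall, lies on the side containing at least two of the three.
\end{itemize}

\begin{thm}[Dranishnikov \cite{Dr:B}; see also \cite{PS}]\label{NoSquare}
Every finite simplicial complex of dimension at most two has a flag-no-square subdivision.
\end{thm}

\subsection{Hyperbolic and relatively hyperbolic groups}

\begin{thm}[Bestvina--Mess \cite{BM}]\label{BMThm}
Let $G$ be a nontrivial torsion-free hyperbolic group. Then $H^{n+1}(G;\Z G)\cong\check H^n(\partial G;\Z)$ for $n\ge1$, and $\dim_k\partial G=\cd_kG-1$ for every field $k$.
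\end{thm}

\begin{thm}[Rips \cite{Ri}]\label{RipsThm}
For every finitely presented group $Q$ there is a surjection $\pi\to Q$ with finitely generated kernel, where $\pi$ has a finite $C'(1/6)$ presentation in which no relator is a proper power. In particular, $\pi$ is hyperbolic and has a finite $2$-dimensional classifying space.
\end{thm}

\begin{thm}[Osin]\label{OsinThm}
Let $\pi$ be a hyperbolic group, $X$ a finite set, and $\mathcal R$ a finite subset of the free product $\pi*F(X)$. Let $\Gamma$ be the quotient by the normal closure of $\mathcal R$, and assume that $\pi$ injects into $\Gamma$. Suppose there is a constant $C$ such that every word of length $m$ in the alphabet $X^{\pm1}\sqcup\pi$ which is trivial in $\Gamma$ is equal in $\pi*F(X)$ to a product of at most $Cm$ conjugates of elements of $\mathcal R^{\pm1}$. Then $\Gamma$ is hyperbolic.
\end{thm}
\begin{proof}
The hypothesis is the definition in \cite{Os} of $\Gamma$ being hyperbolic relative to $\pi$. A finitely generated group which is hyperbolic relative to a hyperbolic subgroup is hyperbolic, by \cite[Corollary 2.41]{Os}.
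\end{proof}

\section{A realization theorem for finitely presented modules}

Throughout this section, $\pi$ is a hyperbolic group with a finite classifying space $B$ of dimension at most two, and $U$ is a nonzero finitely presented right $\Z\pi$-module.

\subsection{A nerve with prescribed cohomology}

\begin{lemma}\label{Nerve}
There are a finite connected flag-no-square $2$-complex $Y$ and a map $f:Y\to B$, surjective on fundamental groups, such that for every commutative ring $k$
\begin{enumerate}
\item $H^2(Y;k\pi)\cong U\otimes k$, and
\item $f^*:H^2(B;k\pi)\to H^2(Y;k\pi)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $U$ as the cokernel of a $b\times a$ matrix $A=(A_{ij})$ over $\Z\pi$, acting on column vectors. Choose generators $x_1,\dots,x_d$ of $\pi$, and write each entry as a finite sum $A_{ij}=\sum_\nu e_{ij\nu}\,g_{ij\nu}$, where $e_{ij\nu}=\pm1$ and $g_{ij\nu}$ is a word in these generators. Let $Y_0$ be the presentation complex of
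$$\langle x_1,\dots,x_d,y_1,\dots,y_a\mid r_1,\dots,r_b\rangle,\qquad\qquad r_i=\prod_j\prod_\nu g_{ij\nu}\,y_j^{e_{ij\nu}}\,g_{ij\nu}^{-1}.$$
Each $r_i$ becomes freely trivial when the $y_j$ are deleted. Hence $Y_0$ retracts onto the wedge of the circles $x_1,\dots,x_d$, by a map which collapses the circles $y_j$. Let $f_0:Y_0\to B$ be the composite of this retraction with the map of the wedge to $B$ given by the chosen generators. It is surjective on fundamental groups. It factors through a graph, so it satisfies (2).

In the $\pi$-cover of $Y_0$ determined by $f_0$, the circles $y_j$ lift to loops. The lift of a factor $gy_j^{e}g^{-1}$ runs along a path, goes around a loop, and returns along the same path. So the cellular boundary of the lifted $2$-cell $r_i$ is $\sum_jA_{ij}y_j$. The coboundary of a $1$-cochain $\varphi$ with values in $k\pi$ is therefore $r_i\mapsto\sum_jA_{ij}\varphi(y_j)$, which proves (1) for $Y_0$.

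Finally, $Y_0$ is homotopy equivalent to a finite simplicial $2$-complex $Y$, which may be taken flag-no-square by Theorem \ref{NoSquare}. Let $f$ be the composite $Y\simeq Y_0\to B$.
\end{proof}

\begin{defn}[The chamber and the group]\label{Construction}
Take $f:Y\to B$ as in Lemma \ref{Nerve}, and make it cellular with respect to the barycentric subdivision of $Y$.
\begin{itemize}
\item Let $M$ be the mapping cylinder of $f$. It is a finite $3$-dimensional classifying space for $\pi$, and contains the subdivided $Y$ as a subcomplex. Let $K$ be its universal cover.
\item Let $L\subset K$ be the preimage of $Y$, with the triangulation lifted from the original triangulation of $Y$, and let $V$ be its vertex set. The group $\pi$ acts freely on $V$, with quotient the vertex set $V(Y)$ of $Y$.
\item For $s\in V$, let the mirror $K_s$ be the closed star of $s$ in the barycentric subdivision of $L$. The union of the mirrors is $L$.
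\item Let $W$ be the group \eqref{CoxPres}. Put $\Gamma=W\rtimes\pi$, where $\pi$ acts on $W$ by permuting $V$.
\item Let $G$ be the kernel of the homomorphism $\Gamma\to(\Z/2)^{V(Y)}$ which kills $\pi$ and sends $s\in V$ to the basis vector indexed by its image in $Y$.
\end{itemize}
\end{defn}

\begin{lemma}\label{CoverNoSquare}
The complex $L$ is flag-no-square.
\end{lemma}
\begin{proof}
The covering $L\to Y$ is injective on the set consisting of any vertex and its neighbours. So an embedded edge cycle of length three or four in $L$ maps to an embedded cycle in $Y$. The latter bounds a triangle, or a union of two triangles along a diagonal, and this disc lifts to $L$. Four pairwise adjacent vertices of $L$ would map to four pairwise adjacent vertices of $Y$, which is impossible in a flag $2$-complex.
\end{proof}

\begin{prop}\label{TypeF}
The complex $\UU=\UU(W,K)$ is contractible, and $\UU/G$ is a finite $3$-dimensional classifying space for $G$. In particular, $G$ is torsion-free.
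\end{prop}
\begin{proof}
If $T\subset V$ spans a simplex, then $\bigcap_{s\in T}K_s$ is a cone with apex the barycentre of that simplex. For any other nonempty $T$ it is empty. So $\UU$ is contractible by Theorem \ref{DavisThm}.

Since $\gamma K_s=K_{\gamma s}$ for $\gamma\in\pi$, the action of $W$ on $\UU$ extends to $\Gamma$ by the rule $\gamma[w,x]=[\gamma(w),\gamma x]$. There is one $\Gamma$-orbit of cells for each cell of $M$. As $\pi$ acts freely on the cells of $K$, the stabilizer of the cell $[1,c]$ is $W_{T(c)}$. The set $T(c)$ is empty or spans a simplex, so it injects into $V(Y)$, and hence $W_{T(c)}\cap G=1$. Thus the normal subgroup $G$ acts freely on the cells of $\UU$. It has finitely many orbits because it has finite index in $\Gamma$.
\end{proof}

\subsection{The top cohomology of the basic construction}

The alternating sum used in the next proof is a standard device in the cohomology of Coxeter groups; compare \cite{Da:C}.

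\begin{prop}\label{Top}
For every commutative ring $k$, we have $H^3(G;kG)=0$ if and only if $U\otimes k=0$.
\end{prop}
\begin{proof}
By Lemma \ref{Basic} and Proposition \ref{TypeF}, $H^3(G;kG)\cong H^3_c(\UU;k)$. Consider the exact sequence
$$H^2(M;k\pi)\longrightarrow H^2(Y;k\pi)\longrightarrow H^3(M,Y;k\pi)\longrightarrow H^3(M;k\pi).$$
The first map is zero by Lemma \ref{Nerve}, and the last group is zero because $M\simeq B$. Hence
$$H^3_c(K,L;k)\cong H^3(M,Y;k\pi)\cong U\otimes k.$$
It remains to compare $H^3_c(K,L;k)$ with $H^3_c(\UU;k)$.

Orient each cell $[w,c]$ by the orientation of $c$. If $\partial c=\sum n_{c'}c'$, then $\partial[w,c]=\sum n_{c'}[w,c']$. Note that $T(c)$ is nonempty exactly when $c\subset L$. Define maps
$$C^*_c(K,L;k)\xrightarrow{\ i\ }C^*_c(\UU;k)\xrightarrow{\ r\ }C^*_c(K,L;k)$$
by the formulas
$$(i\varphi)[w,c]=\begin{cases}\varphi(c)&\text{if } c\not\subset L\text{ and }w=1,\\ 0&\text{otherwise,}\end{cases}\qquad\qquad (r\psi)(c)=\sum_{w\in W}\varepsilon(w)\,\psi[w,c].$$
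The map $i$ is extension by zero from the open subset $\{1\}\times(K\setminus L)$ of $\UU$, so it is a cochain map. Since $\psi$ has finite support and each $W_{T(c)}$ is finite, only finitely many pairs $(w,c)$ have $\psi[w,c]\ne0$. So $r\psi$ is well defined and finitely supported. If $c\subset L$, choose $s\in T(c)$; then the terms of $(r\psi)(c)$ indexed by $w$ and $ws$ cancel. Thus $r\psi$ vanishes on $L$. The formula for $\partial[w,c]$ shows that $r$ is a cochain map, and clearly $ri=\mathrm{id}$.

It follows that $H^3_c(K,L;k)$ is a direct summand of $H^3_c(\UU;k)$, which gives one implication. For the other, no $3$-cell of $K$ lies in $L$, so every element of $C^3_c(\UU;k)$ is a finite sum of $W$-translates of cochains $i\varphi$. Each such $\varphi$ is a cocycle, as $K$ has dimension three. If $H^3_c(K,L;k)=0$, then each $\varphi$ is a coboundary, and hence so is each translate of $i\varphi$. Therefore $H^3_c(\UU;k)=0$.
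\end{proof}

\subsection{Hyperbolicity}

For a finite nerve, the next lemma is a case of the criterion of Gromov and Moussong \cite{Gr,Mo}. We give a proof because $V$ is usually infinite.

\begin{lemma}\label{Isoperimetric}
There is a constant $C$ such that every word of length $m$ in $V^{\pm1}$ which is trivial in $W$ is equal in the free group $F(V)$ to a product of at most $Cm$ conjugates of the relators in \eqref{CoxPres} and their inverses.
\end{lemma}
\begin{proof}
We first show that the Cayley graph of $(W,V)$ is hyperbolic. Consider two geodesics from a vertex $x$ to a vertex $y$. Let $u$ be a vertex on the first and $v$ a vertex on the second, with $d(x,u)=d(x,v)$. We claim that $d(u,v)\le6$.

Let $\mathcal A$ be the set of walls separating $x$ from $u$ but not from $v$. Let $\mathcal B$ be the set of walls separating $x$ from $v$ but not from $u$. By (W1), we have $|\mathcal A|=|\mathcal B|$ and $d(u,v)=2|\mathcal A|$. Again by (W1), a wall in $\mathcal A$ separates $\{x,v\}$ from $\{u,y\}$, and a wall in $\mathcal B$ separates $\{x,u\}$ from $\{v,y\}$. By (W2), every label occurring in $\mathcal A$ is therefore adjacent to every label occurring in $\mathcal B$.

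If each of the two sets of labels contained two distinct non-adjacent vertices, these four vertices would form a cycle without a diagonal, contrary to Lemma \ref{CoverNoSquare}. So we may assume that the set $T$ of labels occurring in $\mathcal A$ consists of pairwise adjacent vertices. Then $|T|\le3$. Let $z$ be the median of $x,u,v$. The walls separating $z$ from $u$ are exactly those in $\mathcal A$, so $z^{-1}u\in W_T\cong(\Z/2)^T$. Hence $|\mathcal A|=d(z,u)\le3$, proving the claim.

Now take a geodesic triangle whose corners are vertices, and join each corner to the median of the three by a geodesic. The union of any two of these paths is a geodesic, by (W1) and (W3). By the claim, each vertex on a side of the triangle is within distance $12$ of another side. Thus the Cayley graph is hyperbolic.

By the local-to-global property of geodesics in a hyperbolic space \cite[III.H.1.13 and III.H.1.14]{BH}, there is an integer $\rho$ such that every closed edge path of positive length has a subpath of length at most $\rho$ which is not geodesic. A word of length $m$ which is trivial in $W$ can be made positive using at most $m$ relators $s^2$. It can then be reduced to the empty word in at most $m$ steps, each of which replaces such a subpath by a shorter one. Each step uses a relation of length less than $2\rho$.

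Such a relation involves a set $T$ of fewer than $2\rho$ generators, and it follows from the relators of $W_T$. Up to renaming generators, there are only finitely many possibilities for the presentation of $W_T$ and for the relation. So the number of relators needed in each step is bounded independently of the word.
\end{proof}

\begin{prop}\label{Hyperbolic}
The groups $\Gamma$ and $G$ are hyperbolic.
\end{prop}
\begin{proof}
Let $X\subset V$ be a set of representatives for the finitely many $\pi$-orbits. Since $\pi$ acts freely on $V$, we have $\pi*F(X)=F(V)\rtimes\pi$, where $\gamma x\gamma^{-1}$ corresponds to the vertex $\gamma x$. The relators in \eqref{CoxPres} fall into finitely many orbits under conjugation by $\pi$, because $Y$ is finite. Let $\mathcal R$ be a set of representatives. Then $\Gamma$ is the quotient of $\pi*F(X)$ by the normal closure of $\mathcal R$.

Consider a word of length $m$ in $X^{\pm1}\sqcup\pi$ which is trivial in $\Gamma$. Moving its letters from $\pi$ to the right rewrites it in $F(V)\rtimes\pi$ as $\omega\gamma$, where $\gamma\in\pi$ and $\omega$ is a word of length at most $m$ in $V^{\pm1}$. Triviality in $\Gamma$ means that $\gamma=1$ and that $\omega$ is trivial in $W$. By Lemma \ref{Isoperimetric}, the word is a product of at most $Cm$ conjugates of elements of $\mathcal R^{\pm1}$. So $\Gamma$ is hyperbolic by Theorem \ref{OsinThm}, and so is its finite index subgroup $G$.
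\end{proof}

\begin{thm}[Realization]\label{Realization}
Let $\pi$ be a hyperbolic group with a finite classifying space of dimension at most two, and let $U$ be a nonzero finitely presented right $\Z\pi$-module. There is a torsion-free hyperbolic group $G$ with a finite $3$-dimensional classifying space such that, for every field $k$,
$$\cd_kG=\begin{cases}3&\text{if }U\otimes k\neq0,\\ 2&\text{if }U\otimes k=0.\end{cases}$$
\end{thm}
\begin{proof}
Take $G$ as in Definition \ref{Construction}. It is hyperbolic with a finite $3$-dimensional classifying space by Propositions \ref{TypeF} and \ref{Hyperbolic}. By Lemma \ref{Basic} and Proposition \ref{Top}, we have $\cd_kG=3$ if $U\otimes k\ne0$, and $\cd_kG\le2$ otherwise. Proposition \ref{Top} over the ring $\Z$ gives $H^3(G;\Z G)\ne0$, so $G$ is not free. Hence $\cd_kG\ge2$ by Theorem \ref{Dunwoody}.
\end{proof}

\section{A classification theorem for dimension functions}

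\subsection{Finitely presented rings with prescribed invertible primes}

We now need modules which vanish in prescribed characteristics, and we obtain them from rings. The two constructions below are in the spirit of the ring-theoretic version of Higman's embedding theorem \cite{Be}. We give direct arguments, since we must also control the primes which are not inverted. The first construction is all that Theorem \ref{IntroMain} requires.

\begin{lemma}\label{RingQ}
The ring
$$R=\Z\langle h,s,t,a,b,u\rangle\big/\big(\,ts=1,\quad ba=1,\quad hs=s(h+1),\quad ha=a,\quad uh=1\,\big)$$
satisfies $R\otimes\Q\neq0$, and $R\otimes\F_p=0$ for every prime $p$.
\end{lemma}
\begin{proof}
For $n\ge1$ put $e_n=s^{n-1}a$. This element has the left inverse $bt^{n-1}$, and $he_n=ne_n$ by induction on $n$. Hence
$$1=bt^{n-1}e_n=bt^{n-1}uhe_n=n\cdot bt^{n-1}ue_n,$$
so every positive integer is invertible in $R$.

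Let $E=\bigoplus_{n\ge1}E_n$ be a sum of copies of a rational vector space of countably infinite dimension. Let $s$ act by the identifications $E_n\to E_{n+1}$, and let $a$ act by an isomorphism $E\to E_1\subset E$. Let $t$ and $b$ be left inverses of $s$ and $a$. Let $h$ and $u$ act on $E_n$ by $n$ and $1/n$. This makes $E$ a nonzero module over $R\otimes\Q$.
\end{proof}

To invert only some primes, we let the word problem of a group decide where $h$ has to be invertible.

\begin{lemma}\label{HigmanLemma}
Let $S$ be a recursively enumerable set of positive integers. There is a finitely presented group $\Lambda$ with elements $x,y,z$ such that, for $n\ge1$, the element $c_n=[y^{-n}xy^n,z]$ is trivial if $n\in S$ and has infinite order otherwise.
\end{lemma}
\begin{proof}
The group $\Lambda_0=\langle x,y,z\mid c_n\ (n\in S)\rangle$ is the HNN extension of the free group $F(x,y)$ in which $z$ centralizes the subgroup $H=\langle y^{-n}xy^n\mid n\in S\rangle$. The elements $y^{-n}xy^n$, for $n\in\Z$, freely generate a subgroup of $F(x,y)$. So $y^{-n}xy^n\notin H$ for $n\notin S$, and then every nonzero power of $c_n$ is nontrivial by Britton's lemma. Higman's theorem \cite{Hi} says that a finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group. Apply it to $\Lambda_0$.
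\end{proof}

\begin{prop}\label{RingS}
For every admissible set $S\subset\PP$ there is a finitely presented ring $R$ such that, for every field $k$, we have $R\otimes k=0$ if and only if $\chr k\in S$.
\end{prop}
\begin{proof}
If $0\in S$, take $R=\Z/N$, where $N$ is the product of the finitely many primes outside $S$.

Otherwise $S$ is a recursively enumerable set of primes. Take $\Lambda$ as in Lemma \ref{HigmanLemma}. Let $R$ be obtained from $\Z\Lambda$ by adjoining noncommuting generators $h,s,t,a,b,u,v$ and an invertible generator $q$, subject to the relations
\begin{gather*}
ts=1,\qquad ba=1,\qquad hs=s(h+1),\qquad ha=a,\\
\lambda s=s\lambda,\qquad \lambda a=a\lambda,\qquad qs=syq,\qquad qa=ay,\\
uh+v(c-1)=1,\qquad\text{where } c=[q^{-1}xq,z].
\end{gather*}
Here $\lambda$ runs over a finite generating set of $\Lambda$. The ring $R$ is finitely presented.

As before, $e_n=s^{n-1}a$ has the left inverse $bt^{n-1}$ and satisfies $he_n=ne_n$. It commutes with $\Lambda$. We also have $qe_n=e_ny^n$. This is a defining relation for $n=1$, and inductively
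$$qe_{n+1}=syqe_n=sye_ny^n=e_{n+1}y^{n+1}.$$
It follows that $q^{-1}e_n=e_ny^{-n}$, and hence that $ce_n=e_nc_n$. If $p\in S$, then $c_p=1$, so multiplying the last defining relation on the right by $e_p$ gives $e_p=p\,ue_p$. Thus $1=p\cdot bt^{p-1}ue_p$, and $R\otimes k=0$ in characteristic $p$.

Now suppose that $\chr k\notin S$. Let $E=\bigoplus_{n\ge1}E_n$ be a sum of copies of the free left $k\Lambda$-module of countably infinite rank. Let $s$ act by the identifications $E_n\to E_{n+1}$, and let $a$ act by a $k\Lambda$-linear isomorphism $E\to E_1\subset E$. Let $t$ and $b$ be left inverses of $s$ and $a$. On $E_n$, let $h$ act by $n$ and $q$ by $y^n$. The relations in the first two lines hold, and $c$ acts on $E_n$ by $c_n$.

We define $u$ and $v$ separately on each $E_n$. If $n\in S$, then $n$ is a prime different from $\chr k$, and we put $u=1/n$ and $v=0$. If $n\notin S$, then $c_n$ has infinite order, so $c_n-1$ is injective on the free $k\Lambda$-module $E_n$. In this case we put $u=0$ and let $v$ be a $k$-linear left inverse of $c_n-1$. The last relation now holds as well, so $E$ is a nonzero module over $R\otimes k$.
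\end{proof}

\subsection{From rings to modules over hyperbolic groups}

A finitely generated two-sided ideal need not be finitely generated as a one-sided ideal. We therefore regard a ring as a bimodule, i.e.\ as a module over a product of two free groups. This is a linear analogue of Mihailova's fibre product construction \cite{Mi}.

\begin{prop}\label{RingToModule}
Let $R$ be a finitely presented ring. There are a hyperbolic group $\pi$ with a finite $2$-dimensional classifying space and a finitely presented right $\Z\pi$-module $U$ which is isomorphic to $R^4$ as an abelian group.
\end{prop}
\begin{proof}
Let $U=M_2(R)$. This ring is finitely presented, since it is obtained from $R$ by adjoining four matrix units $E_{ij}$ which commute with a finite generating set $r_1,\dots,r_m$ of $R$. It is generated by the invertible elements
$$1+E_{12},\qquad 1+E_{21},\qquad 1+r_iE_{12}\quad(1\le i\le m).$$
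So there is a surjection of rings $\Z F\to U$, with $F$ a finitely generated free group. Its kernel $I$ is finitely generated as a two-sided ideal, because $U$ is a finitely presented ring and $\Z F$ is a finitely generated one.

Let $Q=F\times F$ act on $\Z F$ on the right by $\xi\cdot(g,g')=g^{-1}\xi g'$. This is the permutation module on the cosets of the diagonal subgroup. That subgroup is finitely generated, so $\Z F$ is a finitely presented $\Z Q$-module. The ideal $I$ is a finitely generated submodule. Hence $U$ is finitely presented over $\Z Q$.

Take $\pi\to Q$ as in Theorem \ref{RipsThm}, and let $n_1,\dots,n_j$ generate its kernel. The kernel of $\Z\pi\to\Z Q$ is generated as a right ideal by the elements $n_i-1$. So $\Z Q$ is finitely presented as a right $\Z\pi$-module, and therefore so is $U$.
\end{proof}

\subsection{Realizing dimension functions}

\begin{thm}\label{MainThm}
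There is a torsion-free hyperbolic group $G$ with a finite $3$-dimensional classifying space such that $\cd_\Q G=3$ and $\cd_{\F_p}G=2$ for every prime $p$.
\end{thm}
\begin{proof}
Apply Proposition \ref{RingToModule} to the ring of Lemma \ref{RingQ}. The resulting module has $U\otimes\Q\ne0$, and $U\otimes\F_p=0$ for all $p$. Now apply Theorem \ref{Realization}.
\end{proof}

\begin{thm}\label{ThmSets}
For a subset $S\subset\PP$, the following are equivalent.
\begin{enumerate}
\item The set $S$ is admissible.
\item There is a hyperbolic group $G_S$ of type $F$ with $\cd_\ell G_S=2$ for $\ell\in S$ and $\cd_\ell G_S=3$ for $\ell\notin S$.
\item There are a group $G$ of type $F$ and an integer $n$ with $S=\{\ell\in\PP\mid\cd_\ell G\le n\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). If $S=\PP$, let $G_S$ be the fundamental group of a closed orientable surface of genus two. Otherwise the ring of Proposition \ref{RingS} is nonzero. Proposition \ref{RingToModule} then gives a nonzero module $U$ such that $U\otimes k=0$ exactly when $\chr k\in S$, and Theorem \ref{Realization} gives (2). Taking $n=2$ shows that (2) implies (3). Finally, (3) implies (1) by Proposition \ref{Necessary}.
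\end{proof}

\begin{thm}\label{ThmFunctions}
Let $\delta:\PP\to\Z$ be bounded. There are a group $G$ of type $F$ and an integer $c$ with $\cd_\ell G=\delta(\ell)+c$ for all $\ell$ if and only if every sublevel set of $\delta$ is admissible. In that case, if $\delta$ takes values in $\{0,\dots,m\}$, one can take $c=2m$.
\end{thm}
\begin{proof}
The condition is necessary by Proposition \ref{Necessary}. Conversely, after adding a constant to $\delta$ we may assume that it takes values in $\{0,\dots,m\}$. For $0\le j<m$ put $S_j=\{\ell\mid\delta(\ell)\le j\}$. Let $G$ be the product of the groups $G_{S_j}$ of Theorem \ref{ThmSets}. It is of type $F$, and by Lemma \ref{Basic},
$$\cd_\ell G=\sum_{j=0}^{m-1}\cd_\ell G_{S_j}=2m+\#\{\,j\mid 0\le j<\delta(\ell)\,\}=2m+\delta(\ell).$$
\end{proof}

\begin{rmk}
The last assertion of Theorem \ref{IntroClass} is Theorem \ref{ThmSets} applied to $S=\delta^{-1}(2)$.
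\end{rmk}

\end{document}
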